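\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Existence and stability of symmetric and asymmetric unstaggered-staggered solitons on one- and two-dimensional lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two discrete nonlinear Schr\"odinger (DNLS) equations with self-attraction and a repulsive cross-phase-modulation coefficient $\beta<0$. Their unstaggered-staggered solitons have so far been studied by variational approximations and simulations. These suggested that twisted-twisted and vortical-vortical pairs are the robust excited states, and that asymmetric pairs are rare or absent. We prove that (i) for $\beta\neq-1$, every combination of fundamental and twisted (1D) or vortical (2D) components exists in an explicit parameter region. (ii) In the strongly localized limit with $-1<\beta<0$, twisted-twisted and vortical-vortical pairs are unstable, while the previously undetected twisted-fundamental and vortical-fundamental pairs are spectrally stable. In 1D this follows from explicit inequalities, which hold at the parameters of a twisted-twisted soliton reported earlier as stable. (iii) In the same limit with $\beta<-1$, stability of the twisted-twisted and vortical-vortical pairs is decided by a critical mass ratio, found in closed form. (iv) For $-1<\beta<0$, positive solitons exist at every negative chemical potential of the unstaggered component. Their existence region is determined exactly when the mass ratio equals $1/|\beta|$.\\
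\\
keywords: discrete nonlinear Schr\"odinger equations; unstaggered-staggered solitons; discrete vortices; spectral stability
\end{abstract}

\section{Introduction}

Arrays of optical waveguides and Bose-Einstein condensates in deep lattice potentials are both described by DNLS equations \cite{book,review}. Besides fundamental solitons, these equations support twisted solitons on one-dimensional (1D) lattices \cite{twisted} and vortex solitons on two-dimensional (2D) ones \cite{vortex}.

Malomed, Kaup and Van Gorder \cite{MKV} observed that a two-component system with attractive self-phase modulation and repulsive cross-phase modulation (XPM) can bind an unstaggered component to a staggered one. Van Gorder, Krause, Malomed and Kaup \cite{VKMK} extended this to excited states and to 2D, using a variational approximation (VA) and simulations. They reported robust twisted-twisted and vortical-vortical pairs at XPM coefficient $\beta=-0.5$. They ruled out twisted-fundamental pairs with a monotonically decaying staggered component, and conjectured that one of the two asymmetric 1D species does not exist. In 2D they found no asymmetric pair at all. (The unstaggered component is always named first.)

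Rigorous work on multi-site states starts from the anti-continuum limit \cite{MA,PKF}. The closest results concern two components of the same, unstaggered, kind. Li, Kevrekidis, Susanto and Rothos \cite{LKSR} treated 1D states on adjacent sites with equal chemical potentials. Kevrekidis and Pelinovsky \cite{KP} treated vortex crosses with $\beta\ge0$, computing the smallest eigenvalues by a symbolic fourth-order expansion. In the unstaggered-staggered problem the chemical potentials lie on opposite sides of the linear bands. The second variation of the energy then has infinitely many positive and negative directions, so the usual eigenvalue counts do not apply. We are not aware of earlier existence or stability proofs for these solitons.

Here we construct all the pair types, with explicit bounds, and classify their spectral stability in the strongly localized limit. For $-1<\beta<0$ the outcome reverses the picture of Ref.~\cite{VKMK}: the symmetric excited pairs are unstable, and the stable pair is an asymmetric one which was not found there. Its staggered component is nodeless but has a dip at the center, which is how it escapes the nonexistence argument.

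The paper is arranged by lattice dimension. Section~\ref{s1} treats 1D solitons (Theorems~\ref{ex}--\ref{cl1}), with the dimension $d$ kept as a symbol wherever an argument is reused. Section~\ref{s2} treats 2D solitons (Theorems~\ref{mp} and \ref{cl2}). Section~\ref{s3} concludes.

\section{One-dimensional unstaggered-staggered pairs}\label{s1}

The equations are set up in subsection~\ref{eqs}, and the solitons are constructed in subsection~\ref{con}. Subsection~\ref{expl} gives explicit stability criteria for $-1<\beta<0$, and subsection~\ref{lim} covers all $\beta\ne-1$ in the strongly localized limit.

\subsection{The DNLS equations}\label{eqs}

On $\mathbb Z^d$, $d=1,2$, let $(Sw)_x$ be the sum of $w$ over the $2d$ neighbors of $x$, and let $K=d-S/2\geq0$. The system of Refs.~\cite{MKV,VKMK}, with mass ratio $M>0$, is
\begin{equation}\label{dnls}
i\dot\phi=K\phi-(|\phi|^2+\beta|\psi|^2)\phi,\qquad
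i\dot\psi=M^{-1}K\psi-(|\psi|^2+\beta|\phi|^2)\psi .
\end{equation}
We set $\phi_x=e^{-i\lambda t}u_x$ and $\psi_x=e^{-i\mu t}(-1)^{x_1+\dots+x_d}v_x$, and use the positive parameters
\[
b=-\beta,\qquad a=-\lambda,\qquad c=\mu-2d/M,\qquad A=a+d,\qquad B=c+d/M .
\]
A \emph{soliton} is a pair of nonzero sequences in $\ell^2$ with $H_1u=0$ and $H_2v=0$, where
\begin{equation}\label{st}
H_1=K+a-|u|^2+b|v|^2,\qquad H_2=M^{-1}K+c-b|u|^2+|v|^2 .
\end{equation}
We use the standard fact that such an operator is nonnegative if it annihilates a positive sequence. The same holds on a half-line with a zero boundary value.

Perturbing $(u,v)$ by $w_+e^{-i\omega t}+\bar w_-e^{i\bar\omega t}$ gives the eigenvalue problem
\begin{equation}\label{ev}
(H-\omega)w_+=DG\rho,\qquad (H+\omega)w_-=\bar DG\rho,\qquad \rho=\bar Dw_++Dw_-,
\end{equation}
where
\[
H=\diag(H_1,-H_2),\qquad D=\diag(u,v),\qquad G=\begin{pmatrix}1&-b\\-b&1\end{pmatrix}.
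\]
Since $D$ is compact, any nonreal spectrum consists of isolated eigenvalues. We call the soliton \emph{stable} if the spectrum is real, and \emph{unstable} otherwise. An unstable soliton is also orbitally unstable in $\ell^2$. Indeed, its strong unstable manifold contains a solution which tends to it as $t\to-\infty$ and does not lie on its phase orbit.

\subsection{Construction of the solitons}\label{con}

A real sequence on $\mathbb Z$ is of \emph{fundamental} type if it is even and positive. It is of \emph{twisted} type if it is odd and positive for $n>0$. The \emph{core} is $C=\{x:|x|=1\}$, and $p,q$ denote the values of $|u|,|v|$ on it.

Let $b\ne1$, fix $0<\theta<\min(a,c/b)$, and put
\[
\tau_1=\frac{d}{A-\theta}<1,\qquad \tau_2=\frac{d}{M(B-b\theta)}<1 .
\]
Let $N_-<N_+$ be the two numbers
\[
\frac{bA-B-bd\tau_1}{1-b^2},\qquad \frac{bA-B+d\tau_2/M}{1-b^2}.
\]
A soliton is \emph{narrow} if each component has one of the above types and $|u|^2\le\theta$ outside $C$.

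\begin{theorem}\label{ex}
(a) Every narrow soliton satisfies $N_-\le q^2\le N_+$, $p^2\le A+bq^2$, and
\begin{equation}\label{decay}
|u_x|\le p\,\tau_1^{\operatorname{dist}(x,C)},\qquad |v_x|\le q\,\tau_2^{\operatorname{dist}(x,C)},
\end{equation}
where $\operatorname{dist}$ is the graph distance.

(b) If $N_->0$ and $(A+bN_+)\tau_1^2\le\theta$, then narrow solitons of all four pair types exist.
\end{theorem}

\begin{proof}
As in the VA of Ref.~\cite{VKMK}, we solve a linear system for the squared amplitudes. The tails, however, are now determined self-consistently.

Let $I_1,I_2\ge0$ be bounded intensities outside $C$, invariant under the point symmetries of the lattice, with $I_1\le\theta$. Consider the linear problems
\begin{equation}\label{ext}
(K+a-I_1+bI_2)\hat u=0,\qquad (M^{-1}K+c-bI_1+I_2)\hat v=0\qquad\text{outside }C.
\end{equation}
On $C$ we prescribe values of modulus one and of the chosen types. The two exterior operators are bounded below by $a-\theta$ and $c-b\theta$. Hence the $\ell^2$ solutions are unique, inherit the symmetry of the data, and depend continuously on $(I_1,I_2)\in\ell^\infty$.

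The solutions also have the required signs, since their Neumann series are sums over lattice paths with positive weights. For an odd component we apply this on $n>0$, with zero boundary value. Outside $C$ we have $|\hat u_x|\le\tau_1\max_{y\sim x}|\hat u_y|$, and likewise for $\hat v$. Therefore $|\hat u|\le\tau_1^{\operatorname{dist}}$ and $|\hat v|\le\tau_2^{\operatorname{dist}}$.

No two core sites are adjacent. So on $C$ we have $\frac12S\hat u=\alpha_1\hat u$ and $\frac1{2M}S\hat v=\alpha_2\hat v$, with constants $0<\alpha_1\le d\tau_1$ and $0<\alpha_2\le d\tau_2/M$. For $u=p\hat u$ and $v=q\hat v$, the stationary equations on $C$ read $p^2-bq^2=A-\alpha_1$ and $bp^2-q^2=B-\alpha_2$. Equivalently,
\begin{equation}\label{amp}
q^2=\frac{bA-B-b\alpha_1+\alpha_2}{1-b^2}\in[N_-,N_+],\qquad p^2=A-\alpha_1+bq^2 .
\end{equation}
Taking for $I_1,I_2$ the intensities of a given narrow soliton proves (a).

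For (b), consider the symmetric pairs with
\[
0\le I_1\le(A+bN_+)\tau_1^{2\operatorname{dist}},\qquad 0\le I_2\le N_+\tau_2^{2\operatorname{dist}} .
\]
They form a compact convex subset of $\ell^\infty$, on which $I_1\le\theta$. Equations \eqref{ext} and \eqref{amp} define a continuous map $(I_1,I_2)\mapsto(p^2|\hat u|^2,q^2|\hat v|^2)$ of this set into itself, with $p^2,q^2>0$. Schauder's theorem gives a fixed point, which is the required soliton.
\end{proof}

For $b<1$, the choice $\theta=9d^2/[4(1-b^2)A]$ shows that all four types exist whenever
\begin{equation}\label{reg}
(1-b^2)A^2\ge\frac{27d^2}{4},\qquad c>\frac{9bd^2}{4(1-b^2)A},\qquad B<bA-\frac{3bd^2}{2A}.
\end{equation}
Indeed, in this case $\theta\le A/3<a$, $\tau_1\le3d/(2A)$ and $A+bN_+<A/(1-b^2)$. Conversely, a narrow soliton requires $N_+>0$. Thus \eqref{reg} locates the admissible interval of $\mu$ up to $O(1/A)$.

By \eqref{decay}, a fundamental component of these solitons has a dip at the origin, and we call the fundamental-fundamental pair \emph{hollow}. For twisted-fundamental pairs the dip is unavoidable, as the argument of Ref.~\cite{VKMK} shows. The same proof with $C=\{0\}$ gives \emph{single-site} fundamental-fundamental solitons under the same conditions.

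\subsection{Stable and unstable 1D pairs}\label{expl}

\begin{theorem}\label{stab}
Let $d=1$ and $0<b<1$.

(a) A narrow twisted-twisted soliton is unstable if $3\theta<a$ and $4M^2B(1-b^2)q^2\ge1$. It then has a purely imaginary eigenvalue $\omega\neq0$ with an even eigenvector.

(b) A narrow twisted-fundamental soliton is stable if
\begin{equation}\label{crit}
\max\Big\{\Big(\mu+\frac{3q}{\sqrt M}\Big)^2,\ 1+4\theta+8p^2\Big\}+\frac{32p^2}{a-\theta}<(a-\theta)(a-5\theta).
\end{equation}
\end{theorem}

\begin{proof}
Put $V=2DGD$, so that $0\le V\le4D^2$. For $\omega\ne0$, let $y=(w_+-w_-)/\omega$. Then $w_++w_-=Hy$, and \eqref{ev} is equivalent to
\begin{equation}\label{sq}
(H-V)Hy=\omega^2y .
\end{equation}

Suppose that $H_j$ annihilates a twisted sequence. Then $H_j$ is nonnegative on sequences vanishing at $n=0$. The modulus of the twisted sequence is even and gives the quadratic form of $H_j$ the value zero, but it is not in the kernel. Hence $H_j$ has exactly one negative eigenvalue, with an even eigenvector. The kernel is one-dimensional, by constancy of the Wronskian, so $H_j$ is invertible on even sequences.

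(a) We work on even sequences. Splitting off the site $n=0$ gives
\[
\ip{H_2g}{g}\ge Bg_0^2-\frac2Mg_0g_1\ge-\frac{g_1^2}{M^2B}\ge-2(1-b^2)\|vg\|^2
\]
for real $g$. Thus $T=H_2+2v^2\ge2b^2v^2$. If $\ip{Tg}{g}=0$, then $g$ is supported at the origin, and so $g=0$. Since the essential spectrum of $T$ is positive, $T$ is positive and invertible, and $|v|T^{-1}|v|\le1/(2b^2)$.

The lower diagonal block of $H-V$ is $-T$. Its Schur complement
\[
\Sigma=H_1-2u^2+4b^2\,uv\,T^{-1}uv
\]
therefore satisfies $H_1-2u^2\le\Sigma\le H_1$. The upper bound gives $\Sigma$ a negative eigenvalue. The lower bound gives $\Sigma\ge a-3\theta>0$ on the codimension-one subspace of even sequences vanishing on $C$. So $\Sigma$ is invertible and has exactly one negative eigenvalue.

Let $H_\infty=\diag(K+a,-K/M-c)$. For $s\geq0$ consider the Fredholm determinant
\[
F(s)=\det\big[((H-V)H+s)(H_\infty^2+s)^{-1}\big],
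\]
which is defined because $u^2$ and $v^2$ are summable. It is real and continuous, and it tends to $1$ as $s\to\infty$. At $s=0$ it factorizes:
\[
F(0)=\det[H_1(K+a)^{-1}]\,\det[\Sigma(K+a)^{-1}]\,\det[H_2(K/M+c)^{-1}]\,\det[T(K/M+c)^{-1}].
\]
The sign of each factor is the parity of the number of negative eigenvalues. The signs are $-,-,-,+$, so $F(0)<0$. Hence $F(s)=0$ for some $s>0$, and \eqref{sq} has a solution with $\omega^2=-s$.

(b) We use a definiteness argument of the kind familiar from Krein-space theory \cite{Langer}. Choose $z_0$ slightly larger than the maximum in \eqref{crit}, so that \eqref{crit} still holds with $z_0$ in its place. We claim that
\begin{equation}\label{def}
\ip{(H-V)Hy}{Hy}>z_0\ip{Hy}{y}\qquad\text{whenever }Hy\ne0 .
\end{equation}
Since $V\le4D^2$, the two components of $y=(f,g)$ can be treated separately.

The diagonal entries of $H_1$ are positive, so its negative eigenvalue $E$ lies in $[-1,0)$. On sequences vanishing on $C$ we have $H_1\ge a-\theta$. By the min-max principle, the spectrum other than $E$ and $0$ therefore lies in $[a-\theta,\infty)$. Let $f_-$ and $f_+$ be the negative and positive spectral parts of $f$. Since $\|1_CH_1\|\le\alpha_1+1\le2$,
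\[
4\|uH_1f\|^2\le4\theta\|H_1f\|^2+32p^2\|f_+\|^2+8p^2E^2\|f_-\|^2 .
\]
By the choice of $z_0$, we have $E^3-z_0E>(4\theta+8p^2)E^2$, and $\Lambda^3-z_0\Lambda>4\theta\Lambda^2+32p^2$ for all $\Lambda\ge a-\theta$. Hence $\ip{(H_1^3-z_0H_1)f}{f}>4\|uH_1f\|^2$ unless $H_1f=0$.

Next write $H_2=\zeta-S/(2M)$, where $\zeta=Sv/(2Mv)$ is its diagonal part. Then $0\le H_2\le k:=\zeta+1/M$, and consequently $H_2k^{-1}H_2\le H_2$. From $v\le q$ we get $\zeta v^2\le q^2/M$. Combined with $\zeta\le B+v^2$, this gives $\zeta^2\le B\zeta+q^2/M$, so $k\le\mu+q/\sqrt M$. It follows that
\[
k(k+4v^2)\le k^2+8q^2/M\le z_1:=(\mu+3q/\sqrt M)^2<z_0 .
\]
Therefore $\ip{(H_2+4v^2)H_2g}{H_2g}\le z_1\ip{k^{-1}H_2g}{H_2g}\le z_1\ip{H_2g}{g}$. This proves \eqref{def}.

Now let $y\ne0$ solve \eqref{sq} with $\omega\ne0$, so that $Hy\neq0$. Pairing \eqref{sq} with $Hy$ and using \eqref{def} gives $(\omega^2-z_0)\ip{Hy}{y}>0$. Thus $\omega^2$ is real. Let $y_\pm$ be the positive and negative spectral parts of $y$ for $H$. Pairing \eqref{sq} with $|H|y$ and taking the real part gives
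\[
\omega^2\ip{|H|y}{y}=\ip{(H-V)Hy_+}{Hy_+}+\ip{(V-H)Hy_-}{Hy_-}.
\]
The first term on the right is nonnegative by \eqref{def}, and the second because $V\ge0$. So $\omega$ is real.
\end{proof}

Figure 2 of Ref.~\cite{VKMK} presents a twisted-twisted soliton as stable at $\beta=-0.5$, $\lambda=-35$, $\mu=18.9$, $M=1$. Here $A=36$ and $B=17.9$. With $\theta=1$ the hypotheses of Theorem~\ref{ex}(b) hold, and $0.11<q^2<0.21$, $p^2<36.11$. Then $4M^2B(1-b^2)q^2>5$, and the two sides of \eqref{crit} are less than $446$ and equal to $1020$, respectively.

At these parameters, therefore, \emph{every twisted-twisted soliton with $|u_n|\le1$ for $n\ne\pm1$ is unstable, and a stable twisted-fundamental soliton exists}. Odd data remain odd under \eqref{dnls}, whereas the growing mode is even. This may be why the simulations did not detect it.

\subsection{The strongly localized limit}\label{lim}

Fix $b\ne1$, $M>0$ and $\kappa>0$, with $\kappa<b$ if $b<1$ and $\kappa>b$ if $b>1$. Let $B=\kappa A$ and $A\to\infty$. Theorem~\ref{ex} applies with $\theta=1$ for all large $A$, and \eqref{amp} gives
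\[
\frac{p^2}{A}\to p_*^2=\frac{1-b\kappa}{1-b^2},\qquad
\frac{q^2/(M^2B)}{p^2/A}\to r=\frac{b-\kappa}{M^2\kappa(1-b\kappa)}>0 .
\]
For $b>1$, define
\begin{equation}\label{Mc}
\kappa_*=b+\sqrt{b^2-1},\qquad
M_c^2=\frac{\kappa_*^2(\kappa-b)}{\kappa(b\kappa-1)}=1-\frac{b(\kappa-\kappa_*)^2}{\kappa(b\kappa-1)} .
\end{equation}

\begin{theorem}\label{cl1}
For all sufficiently large $A$, every narrow 1D soliton has the following stability type.
\begin{center}
\begin{tabular}{lll}
\hline
pair & $-1<\beta<0$ & $\beta<-1$\\ \hline
twisted-fundamental & stable & unstable\\
twisted-twisted & unstable & stable if $M>M_c$, unstable if $M<M_c$\\
fundamental-twisted & unstable & unstable\\
hollow & unstable & stable if $M<M_c/\kappa_*^2$, unstable if $M>M_c/\kappa_*^2$\\
single-site & stable & stable\\ \hline
\end{tabular}
\end{center}
\end{theorem}

By \eqref{Mc}, $M_c\le1$, with equality only at $\kappa=\kappa_*$. So for $\beta<-1$ the twisted-twisted pair is stable in this limit whenever the staggered species is the heavier one.

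\begin{proof}
Steps 1--4 hold for $d=1,2$. By \eqref{decay}, the parts of $u$ and $v$ at distance at least $j$ from $C$ have norm $O(A^{1/2-j})$.

\emph{Step 1: large eigenvalues are real.} Put $w=(w_+,w_-)$, $Rw=\rho$, $J=\diag(1,-1)$ and $L=\diag(H,H)-R^*GR$. Then \eqref{ev} reads $Lw=\omega Jw$. Since $L$ is self-adjoint, a nonreal eigenvalue has $\ip{Jw}{w}=0$.

The operator $JL/A$ converges in norm to an operator $T_0$ which acts site by site. On $C$ it is nilpotent, because $RJR^*=0$. Outside $C$ it multiplies the four components of $w$ by $1,-\kappa,-1,\kappa$. Hence $\omega/A$ is within $o(1)$ of $\{0,\pm1,\pm\kappa\}$. Near a nonzero point of this set, a unit eigenvector is $o(1)$-close to the corresponding eigenspace of $T_0$. As $\kappa\ne1$, $J$ is definite on that eigenspace. So all nonreal eigenvalues lie in the disc $|\omega|<\epsilon A$, where $\epsilon=\frac12\min(1,\kappa)$.

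\emph{Step 2: low modes of $H$.} A sequence has \emph{angular index} $k$ (mod $2d$) if rotation by $\pi/d$ multiplies it by $e^{i\pi k/d}$. In 1D, $k=0$ means even and $k=1$ means odd. Let $s_k$ be the sequence of index $k$ which is supported on $C$ and equals $1$ at the first unit vector. Put $\gamma_k=\|Ss_k\|^2/(2d)$. Write $(u_1,u_2)=(u,v)$ and $(p_1,p_2)=(p,q)$, and let $\ell_j$ be the index of $u_j$.

On $C$ the diagonal of $H_1$ equals $\alpha_1=O(1/A)$, and outside $C$ we have $H_1=A+O(1)$. Thus $H_1$ has one bounded eigenvalue for each $k$, and the rest of its spectrum is $A+O(1)$. Eliminating the sites outside $C$ gives the eigenvalue and the unit eigenvector
\[
\alpha_1-\frac{\gamma_k}{4A}+O(A^{-2}),\qquad e_{1,k}=(2d)^{-1/2}\Big(s_k+\frac{Ss_k}{2A}\Big)+O(A^{-2}).
\]
For $H_2$, replace $\alpha_1$, $4A$, $2A$ by $\alpha_2$, $4M^2B$, $2MB$. We normalize $e_{j,k}$ to be a positive multiple of $s_k$ on $C$. Then $e_{j,-k}=\bar e_{j,k}$ and $u_j=\|u_j\|e_{j,\ell_j}$. The corresponding eigenvalues of $H$ satisfy $E_{j,\pm\ell_j}=0$ exactly, and hence
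\begin{equation}\label{E}
E_{1,k}=-\frac{\gamma_k-\gamma_{\ell_1}}{4A}+O(A^{-2}),\qquad E_{2,k}=\frac{\gamma_k-\gamma_{\ell_2}}{4M^2B}+O(A^{-2}).
\end{equation}

\emph{Step 3: exact reduction.} Let $\Pi$ be the projection on these modes, and $\Pi^\perp=1-\Pi$. Since $\|\Pi-1_C\|=O(1/A)$, both $D\Pi^\perp$ and $\bar D\Pi^\perp$ have norm $O(A^{-1/2})$. For $|\omega|\le\epsilon A$ we solve \eqref{ev} for $\Pi^\perp w_\pm$ and obtain $\rho=R\Pi w+\chi G\rho$, where
\[
\chi=\bar D(H-\omega)^{-1}\Pi^\perp D+D(H+\omega)^{-1}\Pi^\perp\bar D=O(A^{-2}).
\]
So in this disc \eqref{ev} is equivalent to
\[
\Pi\big[R^*G_\omega R-\diag(H,H)+\omega J\big]\Pi w=0,\qquad G_\omega=(G^{-1}-\chi)^{-1}=G+O(A^{-2}).
\]
The operator $G_\omega$ is analytic in $\omega$, is self-adjoint for real $\omega$, and preserves the angular index.

The reduced problem therefore splits into blocks labeled by $\nu$ (mod $2d$). In block $\nu$ we take
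\[
\Pi w_{\pm,j}=(\xi_j\pm\eta_j)\,e_{j,\nu\pm\ell_j},\qquad j=1,2 .
\]
Then $(R\Pi w)_j=\xi_jX_j+\eta_jY_j$, where
\begin{align*}
X_j&=\bar u_je_{j,\nu+\ell_j}+u_je_{j,\nu-\ell_j}=2(2d)^{-1/2}p_js_\nu+O(A^{-3/2}),\\
Y_j&=\bar u_je_{j,\nu+\ell_j}-u_je_{j,\nu-\ell_j}=O(A^{-3/2}).
\end{align*}
In the variables $(\xi,\eta)$ the block is the $4\times4$ matrix
\begin{equation}\label{block}
\mathcal M_\nu(\omega)=\begin{pmatrix}X^*G_\omega X+h&X^*G_\omega Y+2\omega-\Delta\\ Y^*G_\omega X+2\omega-\Delta&Y^*G_\omega Y+h\end{pmatrix}.
\end{equation}
Here $X=\diag(X_1,X_2)$ and $Y=\diag(Y_1,Y_2)$. The matrices $h$ and $\Delta$ are diagonal, with entries $h_j=-E_{j,\nu+\ell_j}-E_{j,\nu-\ell_j}$ and $\Delta_j=E_{j,\nu+\ell_j}-E_{j,\nu-\ell_j}$.

For $\nu=0$ we have $Y=h=\Delta=0$, so $\det\mathcal M_0=16\omega^4$. For a single-site soliton the only low modes are $u$ and $v$, so this is the only block. This proves the last row of the table.

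\emph{Step 4: the limiting polynomial.} Multiply the $\xi$ rows and columns of \eqref{block} by $A^{-1/2}$, and the $\eta$ rows and columns by $A^{1/2}$. The diagonal blocks then converge to $4\lim A^{-1}\diag(p,q)\,G\diag(p,q)$ and $\lim Ah$. The off-diagonal blocks equal $2\omega+o(1)$. All errors are uniform in the disc. The matrix is invertible there once $|\omega|$ exceeds a fixed constant. By Rouch\'e's theorem, $\det\mathcal M_\nu$ has exactly four zeros in the disc, and they converge to the roots of
\begin{equation}\label{quart}
\omega^4-(g_1+g_2)\omega^2+(1-b^2)g_1g_2=0 .
\end{equation}
Here, by \eqref{E},
\[
(g_1,g_2)=\lim\,(p^2h_1,q^2h_2)=\frac{p_*^2}{4}(\Gamma_1,-r\Gamma_2),\qquad
\Gamma_j=\gamma_{\nu+\ell_j}+\gamma_{\nu-\ell_j}-2\gamma_{\ell_j}.
\]
The zeros are symmetric about the real axis. So a simple real root of \eqref{quart} yields a real eigenvalue, and a nonreal root yields instability. For $g_1g_2\ne0$ there are two cases.
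\begin{itemize}
\item[(A)] Let $b<1$. If $g_1,g_2>0$, there are four simple real roots, because the discriminant in $\omega^2$ is $(g_1-g_2)^2+4b^2g_1g_2$. Otherwise there is a root with $\omega^2<0$.
\item[(B)] Let $b>1$. If $g_1g_2>0$, there is a root with $\omega^2<0$. If $g_1g_2<0$, let $t$ be the modulus of the negative $g_j$ divided by the positive one. The discriminant is proportional to $(1+t)^2-4b^2t$, which vanishes at $t=\kappa_*^{\pm2}$, and $g_1+g_2$ has the sign of $1-t$. So there are four simple real roots for $t<\kappa_*^{-2}$, and nonreal roots for $t>\kappa_*^{-2}$.
\end{itemize}

\emph{Step 5: the 1D lattice.} Here $\gamma_0=3$ and $\gamma_1=1$. In the remaining block $\nu=1$, $\Gamma_j=4$ for a twisted component and $\Gamma_j=-4$ for a fundamental one. For the first four rows of the table, $(g_1,g_2)/p_*^2$ equals $(1,r)$, $(1,-r)$, $(-1,-r)$ and $(-1,r)$, respectively. For $b>1$ we have $r=\kappa_*^{-2}M_c^2/M^2$. The table now follows from (A) and (B).
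\end{proof}

\section{Two-dimensional unstaggered-staggered pairs}\label{s2}

Subsection~\ref{fr} defines the 2D types and constructs the narrow pairs. Subsection~\ref{var} treats positive solitons of any width, and subsection~\ref{st2} treats stability.

\subsection{The 2D model and its narrow solitons}\label{fr}

Now $d=2$, $x=(m,n)$, and the core is the cross $\{(\pm1,0),(0,\pm1)\}$. A component is \emph{fundamental} if it is positive and invariant under the symmetries of the square. It is \emph{vortical}, with charge $\pm1$, if it has the form
\[
f_{m,n}\pm if_{n,m},\qquad f\text{ odd in }m,\text{ even in }n,\text{ and positive for }m>0 .
\]
This is the symmetry and sign pattern of the vortex ansatz of Ref.~\cite{VKMK}. The angular index equals the charge.

Theorem~\ref{ex} and region \eqref{reg} hold with ``vortical'' in place of ``twisted'', for any choice of the charges. In the proof, the intensities are invariant under the square's symmetries, so \eqref{ext} preserves the above form. Positivity of $f$ follows from the Neumann series on the half-plane $m>0$. The number $\alpha_j$ is real and positive because $Sf$ vanishes on $m=0$. Nothing else changes.

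In particular, fundamental-vortical and vortical-fundamental pairs exist wherever the theorem gives vortical-vortical ones. This includes the parameters $\beta=-0.5$, $\lambda=-35$, $\mu=15$, $M=1$ of Figure 5 of Ref.~\cite{VKMK}, which satisfy \eqref{reg}.

The fundamental-vortical ansatz of Ref.~\cite{VKMK} has $u$ peaked at the origin. Solitons of that shape exist as well.

\begin{proposition}\label{peak}
If $81b/A^3<c<ab/(4A^2)-2/M$, there is a fundamental-vortical soliton with $u_{m,n}\le u_{0,0}(3/A)^{|m|+|n|}$. This interval of $c$ is nonempty when $Mb(aA-324)>8A^3$.
\end{proposition}

\begin{proof}
The hypothesis implies $A>19$. We repeat the proof of Theorem~\ref{ex}, now prescribing $\hat u=1$ at the origin. For $\hat v$ we prescribe vortex data on $C$ and zero at the origin. With $j=|m|+|n|\ge1$, use the set
\[
0\le I_1\le A(3/A)^{2j},\qquad 0\le I_2\le(9b/A)\tau^{2j-2},\qquad \tau=\frac{2}{M(B-81b/A^3)}<1 .
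\]
On this set $I_1\le A/3$, and $bI_1\le81b/A^3<c$ for $j\ge2$. Hence $\hat u\le(3/A)^j$ and $|\hat v|\le\tau^{j-1}$. Define
\[
p^2=A-\alpha_1\in(a,A),\qquad q^2=\max\{0,\ bp^2\hat u_{1,0}^2-B+\alpha_2\}\le9b/A .
\]
Schauder's theorem again gives a fixed point, and it is a soliton provided that $q>0$. If $q=0$, then $I_2=0$, so $\hat u_{1,0}\ge1/(2A)$. But then $bp^2\hat u_{1,0}^2>ab/(4A^2)>B$, which contradicts $q=0$.
\end{proof}

\subsection{A variational construction of positive pairs}\label{var}

Positive solitons can be obtained without any localization assumption. The following result holds for $d=1,2$, and does not assert any point symmetry. Write $t_+=\max(t,0)$, and let $\delta_0$ be the indicator of the origin. Let $-c_0$ be the lowest eigenvalue of $K/M-ab\,\delta_0$. We have $c_0>0$, since any attractive point defect binds a state in these dimensions.

\begin{theorem}\label{mp}
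Let $0<b<1$ and $a>0$. A soliton with $u,v>0$ exists if
\[
0<c<\max\{c_0,\ ab-d(1/M-b)_+\},
\]
and none exists if $c\ge ab+d(b-1/M)_+$. In particular, for $M|\beta|=1$ a positive soliton exists precisely when $0<\mu-2d/M<\beta\lambda$.
\end{theorem}

\begin{proof}
We combine a saddle-point reduction \cite{Amann}, concavity in the density \cite{BBL} and the mountain pass theorem \cite{Willem}. Critical point theory was applied to scalar lattice gap solitons in Ref.~\cite{Pankov}. For real $u,v\in\ell^2$, let
\[
\mathcal E(u,v)=\sum\Big(bu^2v^2-\frac{v^4}{2}\Big)-\ip{(K/M+c)v}{v}\le\frac{b^2}{2}\sum u^4-c\|v\|^2 .
\]
This functional is weakly upper semicontinuous in $v$, and it does not decrease when $v$ is replaced by $|v|$. For $v\ge0$ it is strictly concave in $v^2$, because $v_xv_y=(v_x^2v_y^2)^{1/2}$ is concave. So it has a unique maximizer $v(u)\ge0$.

The maximizer satisfies $H_2v=0$, which gives $\mathcal E(u,v(u))=\frac12\sum v^4$. Moreover, $H_2\ge0$. Indeed, either $v>0$, or $v=0$ and this is the second-order condition for a maximum.

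By uniqueness, $u_k\to u$ in $\ell^2$ implies that $v(u_k)\to v(u)$ pointwise and boundedly. The increment of $\max_v\mathcal E$ from $u$ to $\tilde u$ lies between $b\sum(\tilde u^2-u^2)v(u)^2$ and $b\sum(\tilde u^2-u^2)v(\tilde u)^2$. Hence
\[
\Phi(u)=\ip{(K+a)u}{u}-\tfrac12\sum u_+^4+\mathcal E(u,v(u))
\]
is of class $C^1$, with $\frac12\Phi'(u)=(K+a+bv(u)^2)u-u_+^3$.

We have $\Phi(u)\ge a\|u\|^2-\frac12\|u\|^4$, and $\Phi(t\delta_0)\le At^2-\frac12(1-b^2)t^4$ for $t>0$. The mountain pass theorem therefore gives a sequence $u_k$ such that $\Phi'(u_k)\to0$ and $\Phi(u_k)$ has a positive limit. Testing $\Phi'(u_k)$ with the negative part of $u_k$ shows that this part tends to zero in $\ell^2$. Furthermore,
\[
\Phi(u)-\tfrac12\ip{\Phi'(u)}{u}\ge\tfrac12\sum(u_+^4-b^2u^4),\qquad
a\|u\|^2\le\sum u_+^4+\tfrac12\ip{\Phi'(u)}{u}.
\]
Since $b<1$, these inequalities show that $u_k$ is bounded. The second also shows that $\|u_k\|_\infty$ stays away from zero, since otherwise a subsequence would tend to zero in $\ell^2$.

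After translations, a subsequence of $(u_k,v(u_k))$ converges pointwise to an $\ell^2$ solution of \eqref{st} with $u\ge0$, $u\ne0$, $v\ge0$ and $H_2\ge0$. The equations then give $u>0$, and either $v>0$ or $v=0$.

Suppose that $v=0$. At the maximum of $u$ we have $u^2\ge a$, so $H_2\ge0$ implies $c\ge c_0$. Also,
\[
0\le\ip{H_2u}{u}-b\ip{H_1u}{u}=(1/M-b)\ip{Ku}{u}+(c-ab)\|u\|^2 .
\]
As $0\le\ip{Ku}{u}\le d\|u\|^2$ for $u\ge0$, this gives $c\ge ab-d(1/M-b)_+$. The two lower bounds on $c$ contradict the hypothesis, so $v>0$.

Conversely, a positive soliton has $H_1\ge0$, and hence
\[
0\le b\ip{H_1v}{v}-\ip{H_2v}{v}=(b-1/M)\ip{Kv}{v}+(ab-c)\|v\|^2-(1-b^2)\sum v^4 .
\]
This forces $c<ab+d(b-1/M)_+$.
\end{proof}

\subsection{Stable and unstable 2D pairs}\label{st2}

\begin{theorem}\label{cl2}
In the limit of subsection~\ref{lim}, the table of Theorem~\ref{cl1} holds for narrow 2D solitons, with ``vortical'' in place of ``twisted''. It holds for both co- and counter-rotating vortical-vortical pairs.
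\end{theorem}

\begin{proof}
Steps 1--4 apply, with $\gamma_0=9$, $\gamma_{\pm1}=3$ and $\gamma_2=1$. In the blocks $\nu=\pm1$, $\Gamma_j=4$ for a vortical component and $\Gamma_j=-12$ for a fundamental one. For the first four rows of the table, $(g_1,g_2)/p_*^2$ equals $(1,3r)$, $(1,-r)$, $(-3,-r)$ and $(-3,3r)$. By (A) and (B), all the asserted instabilities occur in these blocks. In the cases asserted to be stable, these blocks have only real zeros.

It remains to examine $\nu=2$ in the stable cases. For a fundamental component $\Gamma_j=-16$, so for the hollow pair $(g_1,g_2)/p_*^2=(-4,4r)$, and (B) applies as before. For a vortical component $\Gamma_j=0$, and \eqref{quart} is degenerate. However, in that case $e_{j,2\pm\ell_j}=e_{j,\mp\ell_j}$, which gives the exact formulas
\begin{equation}\label{exact}
h_j=\Delta_j=0,\qquad X_j=\frac{2\operatorname{Re}(u_j^2)}{\|u_j\|},\qquad Y_j=-\frac{2i\operatorname{Im}(u_j^2)}{\|u_j\|}.
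\end{equation}
Here $X_j$ is even in $n$, $Y_j$ is odd in $n$, and both are nonzero.

\emph{Vortical-fundamental pairs with $b<1$.} Here $\Delta=0$, $h_1=0$ and $h_2>0$, and $G_\omega$ is positive definite at $\omega=0$. The quadratic form of $\mathcal M_2(0)$ is therefore nonnegative. It vanishes only if $\xi_2=\eta_2=0$ and $\xi_1X_1+\eta_1Y_1=0$, which by parity forces $\xi_1=\eta_1=0$. So $\mathcal M_2(0)$ is positive definite.

At $\omega=\pm\epsilon A$, the off-diagonal blocks dominate after the scaling of Step 4, and the Hermitian matrix $\mathcal M_2$ has two negative eigenvalues. Hence two of its eigenvalues pass through zero on each side of $\omega=0$. The order of a zero of the determinant is at least the dimension of the kernel. So all four zeros of $\det\mathcal M_2$ are real.

\emph{Vortical-vortical pairs with $b>1$ and $r<\kappa_*^{-2}$.} Let the charges be $1$ and $\sigma=\pm1$. By Step 2, to leading order,
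\[
u_{1,1}=\frac{p(1+i)}{2A},\qquad v_{1,1}=\frac{q(1+\sigma i)}{2MB}.
\]
The imaginary parts in \eqref{exact} vanish on the axes. Thus, up to $o(A^{-3/2})$, $Y_j$ is supported on the four sites $(\pm1,\pm1)$, where it equals $-\frac i2k_j\operatorname{sgn}(mn)$ with
\[
k_1=\frac{p}{A^2},\qquad k_2=\frac{\sigma q}{M^2B^2}.
\]
Consequently $Y^*G_\omega Y=\diag(k_1,k_2)\,G\diag(k_1,k_2)+o(A^{-3})$. By parity $X^*GY=0$, so $X^*G_\omega Y$ and $Y^*G_\omega X$ are $O(A^{-3})$.

Now scale $\xi$ by $A^{-1/2}$ and $\eta$ by $A^{3/2}$. The diagonal blocks converge, and the off-diagonal blocks equal $2A\omega+o(1)$. As in Step 4, the four values of $A\omega$ converge to plus and minus the eigenvalues of
\[
\lim A\,G\diag(pk_1,qk_2)=p_*^2\,G\diag(1,s),\qquad s=\sigma r/\kappa .
\]
Since $\kappa>1$, we have $0<|s|<\kappa_*^{-2}$. The matrix $G\diag(1,s)$ then has nonzero trace, nonzero determinant, and positive discriminant $(1-s)^2+4b^2s$. So the four limits are real and distinct, and the four zeros are real.
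\end{proof}

The reduced equations are analogous to those of Ref.~\cite{KP}, where the identities \eqref{exact} are replaced by a fourth-order expansion. The conclusions are opposite. For $M=1$ and $\kappa\ne\kappa_*$, our vortical-vortical pairs are unstable for $|\beta|<1$ and stable for $|\beta|>1$. The unstaggered vortex crosses of Ref.~\cite{KP} are stable for weak XPM and unstable for strong XPM.

\section{Conclusions}\label{s3}

All four pair types of unstaggered-staggered solitons exist on 1D and 2D lattices, in a common explicit region of parameters. This includes the asymmetric pairs whose existence was doubted in Ref.~\cite{VKMK}. In the strongly localized limit, their stability follows the same table in both dimensions. For $-1<\beta<0$, the only stable one of the four has a twisted or vortical unstaggered component and a nodeless staggered one. Twisted-twisted and vortical-vortical pairs are stable in that limit for $\beta<-1$ and $M>M_c$.

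Several questions remain open. Our stability statements are spectral, and nonlinear stability is not proved. The criteria of Theorem~\ref{stab} are explicit, but the lower bound on $A$ in Theorems~\ref{cl1} and \ref{cl2} is not. The theorems do not cover the two examples with $\beta=-10$ in Ref.~\cite{VKMK}, the value $\beta=-1$ (apart from Proposition~\ref{peak}), or the borderline mass ratios in the table. The stability of the solitons of Proposition~\ref{peak}, and of the broad solitons given by Theorem~\ref{mp}, is also left open.

\end{document}
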